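\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\conf}{\mathrm{conf}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}

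\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\title{The Weiss tower of holomorphic maps and its degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the whole Weiss tower of the unitary functor of holomorphic maps from a projective variety to $\bP(V)$, with no smoothness or positivity hypothesis. In the setting considered by Aumonier, we identify the derivatives with the duals of the rank strata of a cone of moments. We deduce that his bound on the polynomial degree is off by at most one, and is attained in many cases. As an application, spaces of pointed holomorphic maps to a large projective space split stably.
\end{abstract}

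\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a connected projective complex variety, and let $\Hol_\alpha(X,\bP^m)$ be the space of holomorphic maps pulling the hyperplane class back to $\alpha\in H^2(X;\bZ)$. For smooth $X$ and sufficiently positive $\alpha$, its homology agrees in a range with that of the continuous mapping space. This is due to Segal for curves \cite{Seg79}, to Mostovoy for projective spaces \cite{Mos06}, and to Aumonier in general \cite{Aum24}. To see beyond that range, Aumonier \cite{Aum25} applied Weiss calculus \cite{Wei95} to the functor
\[
 F(V)=\Sigma^\infty_+\Hol_\alpha(X,\bP(V)).
\]
His main theorem assumes that $X$ is smooth, that $\alpha$ is the class of a very ample line bundle $\cL$, and that $\alpha-c_1(K_X)$ is ample. It says that $F$ is polynomial of degree at most $N=\dim H^0(X,\cL)$, and it describes the approximations $T_kF$ and the derivatives $\Theta_kF$ for $k\leq d(\alpha)$. Here $d(\alpha)$ is the largest integer such that any $d(\alpha)+1$ points of $X$ impose independent conditions on the sections of every line bundle of class $\alpha$. He also gives a formula for $\Theta_NF$, and asks what $\Theta_{d(\alpha)+1}F$ is. The gap is large: for maps of degree $d$ from $\bP^n$ one has $d(\alpha)=d$ and $N=\binom{n+d}{n}$.

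Our first result closes this gap and removes the hypotheses. To state it, embed the spaces $H^0(X,\cL)$ in the dual of a fixed Hermitian space $E$, continuously in the line bundle $\cL$ (see Section~\ref{sec:hol}). Sections $s_1,\dots,s_r$ of $\cL$ then define a Hermitian form $h=\sum|s_i|^2$ on $E$. Let $B$ be the space of pairs $b=(\cL,h_b)$ arising in this way from a line bundle of class $\alpha$ and sections with no common zero. We assume that $B$ is non-empty, since otherwise there are no maps.

\begin{maintheorem}\label{main:tower}
Let $X$ be a connected projective complex variety, possibly singular or reducible, and let $\alpha\in H^2(X;\bZ)$. Let $N$ be the largest dimension of $H^0(X,\cL)$ for a basepoint-free line bundle $\cL$ of class $\alpha$. Then $F$ is $N$-polynomial, and for \emph{every} $k\geq0$
\begin{align*}
 T_kF(V)&\simeq\big(\bS^{-\Herm(E)}\otimes R_k(V)^+\big)_{hU(1)},\\
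 \Theta_kF&\simeq\left(\bS^{\ad_k-kE}\otimes\frac{B\times\St_k(E)}{\{(b,f)\mid\det(f^*h_bf)=0\}}\right)_{hU(1)}.
\end{align*}
Here $\St_k(E)$ is the Stiefel manifold of isometries $f\colon\bC^k\to E$. The space $R_k(V)$ consists of the triples $(b,a,\beta)\in B\times\Herm(E)\times\Hom(E,V)$ such that $a$ has at most $k$ non-negative eigenvalues and $\beta^*\beta=a_+h_ba_+$, where $a_+=\max(a,0)$. The symbol $(-)^+$ is the one-point compactification relative to $B$, and the maps in the tower are the collapse maps onto the open subsets $R_{k-1}(V)\subset R_k(V)$.
\end{maintheorem}

The derivatives have a more intrinsic description under the hypothesis
\begin{equation}\tag{H}\label{hyp}
 X\text{ is smooth, and }\dim H^0(X,\cL)\text{ is the same for all }\cL\text{ of class }\alpha.
\end{equation}
By Kodaira vanishing, \eqref{hyp} holds in the setting of \cite{Aum25}. A \emph{moment form} on $H^0(X,\cL)$ is a Hermitian form $\rho(s)=\sum_i|s(x_i)|^2$, for finitely many points $x_i\in X$ and any norms on the fibres of $\cL$ at these points. Let $M_k$ be the space of pairs $(\cL,\rho)$ with $\cL$ basepoint-free of class $\alpha$ and $\rho$ a moment form of rank $k$. Let $\widetilde M_k\to M_k$ be the bundle of unitary frames of $(H^0(X,\cL)/\ker\rho)^\vee$. We write $q=\dim\Pic^0(X)$ throughout.

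\begin{maintheorem}\label{main:moments}
Under hypothesis \eqref{hyp}, for every $k\geq0$
\[
 \Theta_kF\simeq\big(\bS^{2q+\ad_k}\otimes\bD(\widetilde M_k)_\infty\big)_{hU(1)},
\]
where $\bD(\widetilde M_k)_\infty$ is the Spanier--Whitehead dual of the one-point compactification of $\widetilde M_k$.
\end{maintheorem}

For $k\leq d(\alpha)$, a moment form of rank $k$ is a configuration of $k$ points with positive weights. This is why configuration spaces appear in \cite{Aum25}. Theorem~\ref{main:moments} also lets us bound the degree of $F$, that is, the least $k$ for which $F$ is $k$-polynomial, from below.

\begin{maintheorem}\label{main:degree}
Assume \eqref{hyp}, that $n=\dim X\geq1$, and that some line bundle of class $\alpha$ is very ample. Then the degree of $F$ is $N$ or $N-1$. It is exactly $N$ if Fujita's $\Delta$-genus
\[
 \Delta=\alpha^n+n-N
\]
is even, or if $H^1(X;\bF_2)\neq0$. In particular it is exactly $N$ when $X$ is a curve or $q>0$.
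\end{maintheorem}

One would like the degree to be $N$ in all cases. We have not proved this: when $\Delta$ is odd and $H^1(X;\bF_2)=0$, our argument does not decide between the two values.

\subsection{Applications}
Cohen--Cohen--Mann--Milgram \cite{CCMM91} split the space of pointed maps from $\bP^1$ stably. Their theorem is reproved in \cite{Aum25} by splitting the Weiss tower, with the comment that such splittings are not expected in other examples. In fact they occur for every $X$ and $\alpha$ once the target is large enough.

\begin{maintheorem}\label{main:splitting}
Let $X$, $\alpha$ and $N$ be as in Theorem~\ref{main:tower}, and choose a basepoint in $X$. The Weiss tower of
\[
 V\longmapsto\Sigma^\infty_+\Hol^*_\alpha(X,\bP(\bC^{N+q}\oplus V))
\]
splits. Hence for all $m\geq N+q-1$ the space $\Hol^*_\alpha(X,\bP^m)$ of pointed maps, with a disjoint basepoint, is stably a wedge of $N$ explicit relative Thom spaces.
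\end{maintheorem}

We do not know the best range of $m$ in general. For $X=\bP^1$ the splitting of \cite{CCMM91} holds for all $m\geq1$, which is more than we obtain. As a second application, we work out in Section~\ref{sec:case} the derivative $\Theta_{d(\alpha)+1}$ for $X=\bP^n$. It differs from the configuration space formula by a torsion term built from the homology of a braid group.

\bigskip

Several earlier ideas enter the proofs. Ullman \cite{Ull11} built a tower under a single Stiefel manifold by truncating self-adjoint operators. Theorem~\ref{thm:tower} is a variant of his construction which allows the metric on the source to vary and to degenerate. Filtering forms by their index is the method of Agrachev--Lerario for quadratic inequalities \cite{AL12}. The rank filtration of the cone of moment forms is a convex version of Vassiliev's conical resolutions \cite{Vas99}, and the classes of Lemma~\ref{lem:classes} come from the mod $2$ fundamental classes of barycentre spaces, see \cite{KK11}. Theorem~\ref{main:splitting} combines Miller's filtration \cite{Mil85} with Arone's splitting argument \cite{Aro01}. Crabb--Gon\c{c}alves \cite{CG89} used Miller's splitting in families for matrices of fixed rank, whereas here the rank has to jump.

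\subsection*{Outline}
Section~\ref{sec:calculus} collects preliminaries. Theorems~\ref{main:tower}, \ref{main:moments}, \ref{main:degree} and \ref{main:splitting} are proved in Sections~\ref{sec:tower}, \ref{sec:moments}, \ref{sec:degree} and \ref{sec:splitting} respectively. Section~\ref{sec:case} treats the first unstable derivative.

\subsection*{Conventions}
We write $\Herm(E)$ for the self-adjoint endomorphisms of a Hermitian space $E$, identified with Hermitian forms. The semidefinite and definite cones are $\Herm_{\geq0}(E)$ and $\Herm_{>0}(E)$. We identify the latter with $\Herm(E)$ by $a\mapsto a-a^{-1}$. We put $\ad_k=\Herm(\bC^k)$ and $kV=\Hom(\bC^k,V)$, which differs from the convention of \cite{Aum25} by complex conjugation on $U(k)$. Quotients of spaces are homotopy cofibres, and $\Sigma^\infty$ is often omitted.

\section{Unitary calculus}\label{sec:calculus}

\subsection{Reminders}
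A unitary functor is a continuous functor from finite-dimensional Hermitian spaces and isometries to spectra. We refer to \cite{Wei95,Tag22} and \cite[Section~2]{Aum25} for the theory, and use the following facts.

The approximations $T_k$ are exact functors. The layer $D_kG=\mathrm{fib}(T_kG\to T_{k-1}G)$ has the form $V\mapsto(\Theta_kG\otimes\bS^{kV})_{hU(k)}$. Conversely, any functor of this form is homogeneous of degree $k$, so that $T_j$ fixes it for $j\geq k$ and kills it for $j<k$. It follows that a finite tower
\[
 G=G_r\lra\cdots\lra G_0\lra G_{-1}=0,
\]
in which the fibre of $G_k\to G_{k-1}$ is homogeneous of degree $k$, is the Weiss tower of $G$.

Precomposing with $W\oplus-$ tensors the $k$th derivative with $\bS^{kW}$ \cite[Section~2.2]{Aum25}. So our results apply equally to the shifted functor $F(\bC^{n+1}\oplus-)$ used there. Finally, $U(1)$ acts on any $G$ through scalars on $V$, and by \cite[Section~3.3.1]{Aum25}
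\begin{equation}\label{eq:circle}
 T_k(G_{hU(1)})\simeq(T_kG)_{hU(1)},\qquad\Theta_k(G_{hU(1)})\simeq(\Theta_kG)_{hU(1)},
\end{equation}
where $U(1)$ acts on the derivative through the scalars in $U(k)$.

\subsection{Compactifications}
All the spaces that we compactify are locally compact semialgebraic sets. The one-point compactification $S_\infty$ of such a set is a finite complex, and a given closed semialgebraic subset can be made a subcomplex \cite[Sections~2.5 and~9.2]{BCR98}. Given a semialgebraic map $S\to B$, put
\[
 S^+=\colim_K\,(S|_K)_\infty,
\]
where $K$ runs through an exhaustion of $B$ by compact semialgebraic subsets. Thus $S^+\simeq S_+$ if $S\to B$ is proper, and $S^+=S_\infty$ if $B$ is a point. A closed semialgebraic subset $S'\subset S$ gives a cofibre sequence
\begin{equation}\label{eq:cofibre}
 (S')^+\lra S^+\lra(S-S')^+.
\end{equation}

Call a closed subset of $\Herm_{\geq0}(E)$ \emph{receding} if it is stable under adding the positive multiples of some non-zero $e\geq0$. Non-zero closed convex subcones are examples.

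\begin{lemma}\label{lem:receding}
Suppose that $S'$ admits a semialgebraic map over $B$ whose fibres are homeomorphic to receding sets. Then $S^+\to(S-S')^+$ is a stable equivalence.
\end{lemma}
\begin{proof}
The homotopy $p\mapsto p+te$, for $t\in[0,\infty)$, is proper, as one sees by taking traces. It therefore contracts the one-point compactification of a receding set, and such a set has no compactly supported cohomology. The Leray spectral sequence gives $H^*_c(S'|_K;\bZ)=0$ for all $K$. Hence the finite complexes $(S'|_K)_\infty$ are stably trivial, and we conclude by \eqref{eq:cofibre}.
\end{proof}

\section{The tower of holomorphic maps}\label{sec:tower}

\subsection{Linear maps with a prescribed form}\label{sec:general}
In this subsection $B$ is any locally compact semialgebraic set, $E$ is a Hermitian space, and $b\mapsto h_b$ is a continuous semialgebraic map $B\to\Herm_{\geq0}(E)$. We study the functor
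\[
 \Phi_B(V)=\{(b,A)\in B\times\Hom(E,V)\mid A^*A=h_b\}.
\]
The projection to $B$ is proper. Its fibres are Stiefel manifolds whose dimension varies with the rank of $h_b$. Put
\[
 R(V)=\{(b,a,\beta)\in B\times\Herm(E)\times\Hom(E,V)\mid\beta^*\beta=a_+h_ba_+\},
\]
and let $R_k(V)$ be the open subset where $a$ has at most $k$ non-negative eigenvalues. Then $R_{-1}(V)=\emptyset$, and $R_k(V)=R(V)$ for $k\geq\dim E$. Put also
\[
 O_k=\{(b,P)\in B\times\Gr_k(E)\mid h_b|_P>0\},
\]
where $h_b|_P$ is the restricted form, and let $\widetilde O_k\subset B\times\St_k(E)$ be the preimage of $O_k$. By \eqref{eq:cofibre},
\begin{equation}\label{eq:Ok}
 \widetilde O_k^+\simeq\frac{B\times\St_k(E)}{\{(b,f)\mid\det(f^*h_bf)=0\}}.
\end{equation}

\begin{theorem}\label{thm:tower}
The Weiss tower of $\Sigma^\infty_+\Phi_B$ is the tower of collapse maps between the functors $\bS^{-\Herm(E)}\otimes R_k(V)^+$. Its $k$th derivative is $\bS^{\ad_k-kE}\otimes\widetilde O_k^+$. In particular $\Sigma^\infty_+\Phi_B$ is polynomial of degree at most $\max_b\rk h_b$.
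\end{theorem}
\begin{proof}
All the maps below are natural in $V$.

\emph{The top of the tower.} The open subset of $R(V)$ where $a>0$ is homeomorphic to $\Phi_B(V)\times\Herm_{>0}(E)$, by setting $A=\beta a^{-1}$. On its complement, consider the map $(b,a,\beta)\mapsto(b,a_+,\beta)$. A non-empty fibre consists of the choices of $a_+-a$ in $\Herm_{\geq0}(\ker a_+)$. As $\ker a_+\neq0$, this set is receding. Lemma~\ref{lem:receding} gives
\[
 \bS^{-\Herm(E)}\otimes R(V)^+\simeq\Sigma^\infty_+\Phi_B(V).
\]

\emph{The layers.} By \eqref{eq:cofibre}, the stable fibre of $R_k(V)^+\to R_{k-1}(V)^+$ is $L_k(V)^+$, where $L_k(V)=R_k(V)-R_{k-1}(V)$. On $L_k(V)$ the sum $P$ of the non-negative eigenspaces of $a$ has dimension $k$. It depends continuously on $a$, because the $k$th and $(k+1)$st eigenvalues are distinct. Write $a=p\oplus(-a')$ on $P\oplus P^\perp$. The map $\beta$ vanishes on $P^\perp$, so $L_k(V)$ is the space of tuples $(b,P,p,a',\beta)$ with
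\[
 p\in\Herm_{\geq0}(P),\quad a'\in\Herm_{>0}(P^\perp),\quad\beta\in\Hom(P,V),\quad\beta^*\beta=pgp,
\]
where $g=h_b|_P\in\Herm_{\geq0}(P)$.

Consider the map forgetting $p$. If $g$ is singular, choose a non-zero $v\in\ker g$. Adding $tvv^*$ to $p$ does not change $pgp$, so the fibre is receding. If $g>0$, there is exactly one solution, namely
\[
 p=g^{-1/2}\big(g^{1/2}\beta^*\beta g^{1/2}\big)^{1/2}g^{-1/2},
\]
and it is continuous in $(g,\beta)$. By Lemma~\ref{lem:receding}, $L_k(V)^+$ is therefore stably equivalent to $\xi^+$, where $\xi$ is the total space of the vector bundle $\Herm(P^\perp)\oplus\Hom(P,V)$ over $O_k$.

\emph{Homogeneity.} Over $\St_k(E)$ we have $U(k)$-equivariant splittings
\begin{align*}
 \Herm(E)&\cong\Herm(P^\perp)\oplus\Hom(P,P^\perp)\oplus\ad_k,\\
 kE&\cong\Hom(P,P^\perp)\oplus\ad_k\oplus\ad_k.
\end{align*}
Hence $\Herm(P^\perp)-\Herm(E)=\ad_k-kE$ as virtual equivariant bundles. Since $U(k)$ acts freely on $B\times\St_k(E)$, we get
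\[
 \bS^{-\Herm(E)}\otimes\xi^+\simeq\big(\bS^{\ad_k-kE}\otimes\widetilde O_k^+\otimes\bS^{kV}\big)_{hU(k)}.
\]
This functor is homogeneous of degree $k$, so our tower is the Weiss tower. Finally, $O_k$ is empty when $k>\max_b\rk h_b$.
\end{proof}

\subsection{Holomorphic maps}\label{sec:hol}
Let $X$, $\alpha$ and $N$ be as in Theorem~\ref{main:tower}. Let $Y\subset\Pic^\alpha(X)$ be the Zariski open set of line bundles with at most $N$ independent sections. It is quasi-projective of dimension $q$, and it contains all the basepoint-free bundles. Fix $x_0\in X$ and a Poincar\'e bundle $(\cL_y)_{y\in Y}$ trivialised along $x_0$.

By \cite[7.7.6]{EGA}, see also \cite{Kle05}, the functor of sections of this family is represented by $\cH=\operatorname{Spec}\operatorname{Sym}\cQ$ for a coherent sheaf $\cQ$ on $Y$. Thus $\cH$ is a closed subset of a vector bundle on $Y$, and its fibres are the vector spaces $H^0(X,\cL_y)$, whose dimension may jump. Let $\Gamma(V)$ be the quasi-projective variety of pairs $(y,s)$ with $s\in H^0(X,\cL_y)\otimes V$ nowhere vanishing. The group $\bC^\times$ acts freely on it, and
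\[
 \Gamma(V)/\bC^\times\cong\Hol_\alpha(X,\bP(V)).
\]
Indeed, by the universal properties of $\bP(V)$, of the Picard scheme and of $\cQ$, the left side is the set of complex points of the scheme of morphisms of degree $\alpha$. Its analytic topology is the compact-open one by \cite[Section~10.4]{Dou66}. (This is \cite[Section~2]{Aum24}, with $\cQ$ in place of a vector bundle.) Writing $\widetilde F=\Sigma^\infty_+\Gamma$, we have $F\simeq\widetilde F_{hU(1)}$.

\begin{lemma}\label{lem:embedding}
Let $Y_0\subset Y$ be semialgebraic, and let $\cH'\subset\cH|_{Y_0}$ be a closed semialgebraic subset whose fibres are linear subspaces of dimension at most $r$. There is a semialgebraic closed embedding $\cH'\to Y_0\times\bC^{r+q}$ over $Y_0$ which is linear on fibres.
\end{lemma}
\begin{proof}
A vector bundle on $Y$ embeds semialgebraically in a trivial one, so we may assume that $\cH'$ is closed in $Y_0\times\bC^M$. The lines of $\bC^M$ contained in some fibre of $\cH'$ form a semialgebraic set of real dimension at most $2(q+r-1)$. The linear maps $\bC^M\to\bC^{r+q}$ killing a given line have real codimension $2(r+q)$. So some linear map is injective on all fibres. The resulting map is proper, because the unit vectors of $\cH'$ form a space which is proper over $Y_0$. It is therefore a closed embedding.
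\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:tower}]
Embed $\cH$ in $Y\times E^\vee$ with $\dim E=N+q$. A section $s\in H^0(X,\cL_y)\otimes V$ becomes a linear map $A\colon E\to V$. The components of $s$ span the annihilator of $\ker A=\ker A^*A$. Hence $(y,A)$ lies in $\Gamma(V)$ if and only if $(y,A^*A)$ lies in
\[
 B=\left\{(y,h)\ \middle|\ \begin{array}{l}h\geq0,\text{ and the annihilator of }\ker h\text{ is}\\ \text{a basepoint-free subspace of }H^0(X,\cL_y)\end{array}\right\}.
\]
The map $(y,A)\mapsto(y,A^*A)$ is proper on $\cH\otimes E$, and $B$ is the image of the saturated open subset $\Gamma(E)$. So $B$ is a locally closed semialgebraic subset of $Y\times\Herm(E)$, and $\Gamma\cong\Phi_B$. All the forms in $B$ have rank at most $N$. The result follows from Theorem~\ref{thm:tower}, \eqref{eq:Ok} and \eqref{eq:circle}.
\end{proof}

\section{Moment cones}\label{sec:moments}

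For a Zariski closed subset $Z\subset\bP(E)$, let $\Cone(Z)\subset\Herm_{\geq0}(E)$ be the set of finite sums $\sum z_iz_i^*$ with $[z_i]\in Z$, including $0$. By Carath\'eodory's theorem at most $(\dim E)^2$ terms are needed, and the trace bounds their size. So this convex cone is closed and semialgebraic, and the same holds in proper families. The image of $\sum z_iz_i^*$ is the span of the $z_i$. Hence, for a subspace $P\subset E$, the elements of $\Cone(Z)$ with image in $P$ form $\Cone(Z\cap P)$, where $Z\cap P$ stands for $Z\cap\bP(P)$. Let $M_k(Z)$ be the set of elements of $\Cone(Z)$ of rank $k$.

Assume \eqref{hyp} in this section. Then $Y=\Pic^\alpha(X)$ is a complex torus, $\cH$ is a vector bundle of rank $N$, and the basepoint-free locus $Y^\circ\subset Y$ is open. The space $E_y=H^0(X,\cL_y)^\vee$ is a quotient of $E$, and we identify it with the orthogonal complement of the kernel. For $y\in Y^\circ$ let $Z_y\subset\bP(E_y)\subset\bP(E)$ be the image of $X$. The moment forms of $\cL_y$ are the elements of $\Cone(Z_y)$. Thus
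\[
 M_k=\{(y,\rho)\mid y\in Y^\circ,\ \rho\in M_k(Z_y)\},
\]
and $\widetilde M_k$ is the bundle of unitary frames of $\im\rho$. By \eqref{eq:circle}, the next statement implies Theorem~\ref{main:moments}.

\begin{theorem}\label{thm:moments}
There is an equivalence $\Theta_k\widetilde F\simeq\bS^{2q+\ad_k}\otimes\bD(\widetilde M_k)_\infty$ of spectra with $U(k)$-action. With any constant coefficients,
\begin{equation}\label{eq:layers}
 H_i\big(D_k\widetilde F(\bC^s)\big)\cong H_c^{2q+2ks-i}(M_k).
\end{equation}
\end{theorem}
\begin{proof}
Let $B'$ be the space of $(y,h)\in Y^\circ\times\Herm_{\geq0}(E)$ with $h$ positive on $Z_y$. Restriction to $E_y$ makes $\Phi_{B'}(V)$ a vector bundle over $\Gamma(V)$, naturally in $V$. So we may compute the derivatives of $\widetilde F$ using $B'$. Define
\[
 \Omega=\{(y,f,g)\in Y^\circ\times\St_k(E)\times\Herm_{\geq0}(\bC^k)\mid g\text{ is positive on }f^{-1}Z_y\}.
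\]
The map $B'\times\St_k(E)\to\Omega$ given by $g=f^*hf$ has convex fibres and the section $h=fgf^*+1-ff^*$. Let $\partial\Omega$ be the locus where $g$ is singular. Linear interpolation and \eqref{eq:Ok} give an equivariant equivalence $\widetilde O_k^+\simeq\Omega/\partial\Omega$.

For $k\geq1$, the least eigenvalue and the traceless part identify $\Herm_{\geq0}(\bC^k)$ equivariantly with a closed half-space in $\ad_k$. The set $\Omega$ is open in the product, so it is a manifold with boundary $\partial\Omega$. The torus $Y$ is parallelisable, and $T\St_k(E)\oplus\ad_k\cong kE$ by polar decomposition. Thus $T\Omega\cong\bR^{2q}\oplus kE$ equivariantly. Atiyah duality \cite{Ati61} identifies $\bD\Omega_\infty$ with the Thom spectrum $(\Omega,\partial\Omega)^{-T\Omega}$, naturally in diffeomorphisms. Theorem~\ref{thm:tower} now gives
\[
 \Theta_k\widetilde F\simeq\bS^{\ad_k-kE}\otimes\Omega/\partial\Omega\simeq\bS^{2q+\ad_k}\otimes\bD\Omega_\infty.
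\]

To compare $\Omega$ with $\widetilde M_k$, let $\Xi$ be the space of tuples $(y,f,g,\rho)$ with
\[
 (y,f,g)\in Y^\circ\times\St_k(E)\times\Herm_{\geq0}(\bC^k),\qquad\rho\in\Cone(f^{-1}Z_y),\qquad g\rho=0.
\]
Forgetting $\rho$ gives a map with fibres $\Cone(f^{-1}Z_y\cap\ker g)$. These are zero over $\Omega$ and receding elsewhere. Forgetting $g$ gives a map with fibres $\Herm_{\geq0}(\ker\rho)$. These are zero when $\rho>0$ and receding elsewhere, and the locus $\rho>0$ is $\widetilde M_k$. By Lemma~\ref{lem:receding}, the equivariant collapse maps
\[
 \Omega_\infty\longleftarrow\Xi_\infty\lra(\widetilde M_k)_\infty
\]
are stable equivalences. This proves the first claim.

The same argument applies after dividing by $U(k)$, and gives $H_c^*(\Omega/U(k))\cong H^*_c(M_k)$. The manifold $\Omega/U(k)$ is orientable of dimension $2q+2k\dim E-k^2$. The layer $D_k\widetilde F(\bC^s)$ is the Thom spectrum, relative to the boundary, of an orientable virtual bundle of rank $k^2-2k\dim E+2ks$ over it. The Thom isomorphism and Poincar\'e--Lefschetz duality give \eqref{eq:layers}.
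\end{proof}

Let $I_k$ be the space of pairs $(y,\mu)$, where $y\in Y^\circ$ and $\mu$ is a positive measure on $X$ with exactly $k$ atoms, whose images in $\bP(E_y)$ are linearly independent. It is a manifold of dimension $2q+(2n+1)k$, where $n=\dim X$. If the atoms have masses $t_i$ and are represented by unit vectors $z_i$, the formula $\rho=\sum t_iz_iz_i^*$ defines a map
\begin{equation}\label{eq:Ik}
 I_k\lra M_k.
\end{equation}
This map is proper. Indeed the trace bounds the $t_i$, and a limit of such sums has rank $k$ only if the masses stay positive and the points stay independent.

\section{The degree of polynomiality}\label{sec:degree}

We now assume the hypotheses of Theorem~\ref{main:degree}, and take coefficients in $\bF_2$. Write $\delta=\alpha^n$ and $c=N-n-1$ for the degree and codimension of $X$ in its embedding by a very ample $\cL_y$. Then $\delta-c=\Delta+1$. Put
\[
 t_k=\sup\{i\mid H_c^{2q+i}(M_k)\neq0\}\in\bZ\cup\{-\infty\}.
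\]
We first bound $t_k$ from above, and show that the bound is attained at $k=c$. We then use the absence of maps to $\bP^{s-1}$ for $s\leq n$ to force later layers to be non-zero.

\subsection{Cohomology of the rank strata}

\begin{lemma}\label{lem:bound}
For all $k$ we have $t_k\leq(2n+1)k$.
\end{lemma}
\begin{proof}
For $Z\subset\bP(E)$ Zariski closed, let $Z^{(k)}\subset Z^k$ be the variety of linearly independent tuples. We prove by induction on $k$ that
\begin{equation}\label{eq:bound}
 H^i_c(M_k(Z))=0\quad\text{for }i>k+2\dim Z^{(k)}.
\end{equation}
The lemma then follows from the Leray spectral sequence of $M_k\to Y^\circ$.

The case $k=0$ is clear. For $k\geq1$, the map $M_k(Z)\to\Gr_k(E)$ taking the image has fibre $M_k(Z\cap P)$ over $P$. This is empty unless $P$ is spanned by points of $Z$, so suppose that it is. Then $\Cone(Z\cap P)$ is receding, and the complement of $M_k(Z\cap P)$ in it is stratified by the $M_j(Z\cap P)$ with $j<k$. Independent tuples in $Z\cap P$ extend to bases of $P$, so $\dim(Z\cap P)^{(j)}\leq\dim(Z\cap P)^{(k)}$. By induction and the long exact sequence, \eqref{eq:bound} holds for $Z\cap P$.

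Now $(Z\cap P)^{(k)}$ is the fibre over $P$ of the morphism $Z^{(k)}\to\Gr_k(E)$ taking the span. Stratify the image of this morphism by subvarieties $S$ over which the fibre dimension is a constant $e$. Then $\dim S+e\leq\dim Z^{(k)}$. By the Leray spectral sequence, the part of $M_k(Z)$ over $S$ has no compactly supported cohomology above degree $2\dim S+k+2e$. This proves \eqref{eq:bound}.
\end{proof}

\begin{lemma}\label{lem:classes}
We have $t_c=(2n+1)c$. If $\Delta$ is even or $H^1(X;\bF_2)\neq0$, then
\[
 t_{c+1}\geq(2n+1)(c+1)-1.
\]
\end{lemma}
\begin{proof}
We construct classes in Borel--Moore homology, which is dual to compactly supported cohomology. Let $\cG$ be the set of pairs $(y,P)$ such that $\cL_y$ is very ample, $P\in\Gr_{c+1}(E_y)$, and $\bP(P)$ meets $Z_y\cong X$ transversally in $\delta$ points, any $c+1$ of which are independent. It is open in the Grassmann bundle over $Y^\circ$. For very ample $\cL_y$, its fibre over $y$ is non-empty and Zariski open, by Bertini's theorem and the general position theorem \cite[Section~III.1]{ACGH85}.

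Consider the open set of pairs $(y,P_0)$, with $P_0\in\Gr_c(E_y)$ contained in some $P$ such that $(y,P)\in\cG$. Such a $P_0$ contains at most $c$ points of $Z_y$. Over this set the proper map $I_c\to M_c$ is therefore a bijection, hence a homeomorphism, between non-empty manifolds. So the fundamental class of $I_c$ has non-zero image in the Borel--Moore homology of $M_c$. With Lemma~\ref{lem:bound}, this proves the first claim.

For the second, let $\omega\in H^j(I_{c+1})$, and let $\zeta$ be the image of $[I_{c+1}]\cap\omega$ in the Borel--Moore homology of $M_{c+1}$. It has degree $2q+(2n+1)(c+1)-j$. We need $\zeta\neq0$ for some $\omega$ with $j\leq1$. Define
\[
 \cC=\{(y,P,\rho)\mid(y,P)\in\cG,\ \rho\in\Cone(Z_y\cap P),\ \rk\rho\geq c\}.
\]
The locus of rank $c+1$ is an open subset of $M_{c+1}$. By general position, the closed locus of rank $c$ is the manifold $J$ of triples $(y,P,T)$, where $T$ is a set of $c$ points of $Z_y\cap P$ with positive masses. Restricting $\zeta$ to the open locus and applying the boundary map gives a class $\partial\zeta$ on $J$. We show that it can be made non-zero.

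Let $\bar I$ be the space of triples $(y,P,S)$, where $(y,P)\in\cG$ and $S$ is a set of $c+1$ points of $Z_y\cap P$ with non-negative masses, at most one of which is zero. It is a manifold with boundary, and its interior is the part of $I_{c+1}$ over $\cG$. The map $\bar I\to\cC$ is proper, and the preimage of $J$ is $\partial\bar I$. Moreover $\partial\bar I\to J$ is a covering of degree $\delta-c$, whose sheets are the choices of the massless point. By naturality of the boundary map, $\partial\zeta$ is Poincar\'e dual to the transfer of $\omega$ along this covering.

If $\Delta$ is even, take $\omega=1$. Its transfer is $\delta-c=\Delta+1\neq0$.

Suppose now that $\Delta$ is odd. Then $\delta-c$ is even, and $c\geq1$ because $c=0$ forces $\delta=1$. Let $\gamma\in H^1(X)$ be non-zero. On a space parameterising finite subsets $S\subset X$, write $\gamma(S)$ for the class obtained by summing $\gamma$ over the points of $S$, that is, by transfer. Take $\omega=\gamma(S)$. With $D=Z_y\cap P$, its transfer to $J$ is
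\[
 (\delta-c)\gamma(T)+\gamma(D-T)=\gamma(D)+\gamma(T).
\]
Fix a very ample $\cL_y$, and let $X'\subset X^{c+1}$ be the non-empty Zariski open set of tuples spanning a subspace $P$ with $(y,P)\in\cG$. There are two maps $X'\to J$, taking for $T$ the first or the last $c$ points with unit masses. The two pullbacks of our class differ by $\mathrm{pr}_1^*\gamma+\mathrm{pr}_{c+1}^*\gamma$. This is non-zero on $X^{c+1}$, and it remains so on $X'$ because $\pi_1(X')\to\pi_1(X^{c+1})$ is surjective. Hence $\partial\zeta\neq0$.
\end{proof}

\subsection{Evaluating the tower in low dimensions}
By \eqref{eq:layers}, the lowest non-zero homology of $D_k\widetilde F(\bC^s)$ lies in degree
\[
 b_k(s)=2ks-t_k.
\]
This is finite for $k=0$ and infinite for $k>N$. Let $\mu(s)=\min_kb_k(s)$, and let $j(s)$ be the least $k$ attaining the minimum.

\begin{lemma}\label{lem:polygon}
Let $0\leq s\leq n$. There is an index $i<j(s)$ with $b_i(s)=\mu(s)+1$. Moreover $j(s+1)<j(s)$.
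\end{lemma}
\begin{proof}
As $\alpha^n\neq0$, there is no map $X\to\bP(\bC^s)$ of degree $\alpha$. So $\widetilde F(\bC^s)=0$. Write $j=j(s)$ and $\mu=\mu(s)$, and evaluate all functors at $\bC^s$. The fibre $W$ of $\widetilde F\to T_{j-1}\widetilde F$ is a finite extension of the layers $D_k\widetilde F$ with $k\geq j$. None of them has homology below degree $\mu$, so $H_\mu(W)$ surjects onto $H_\mu(D_j\widetilde F)\neq0$. But $W\simeq\Sigma^{-1}T_{j-1}\widetilde F$. Hence some layer $D_i\widetilde F$ with $i<j$ has homology in degree $\mu+1$. By minimality of $j$, we get $b_i(s)=\mu+1$.

For $k\geq j$ we now have
\[
 b_k(s+1)\geq\mu+2j>\mu+1+2i=b_i(s+1),
\]
and so $j(s+1)<j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:degree}]
The layer of $\widetilde F$ of index $j(0)$ has non-zero homology, and therefore so does $\Theta_{j(0)}\widetilde F$. This spectrum is bounded below, so its lowest homology group survives in the homotopy orbits for $U(1)$. By \eqref{eq:circle} and Theorem~\ref{main:tower}, the degree of $F$ lies between $j(0)$ and $N$.

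By Lemmas~\ref{lem:bound} and~\ref{lem:classes}, we have $b_k(n)\geq-k$ for all $k$, with equality for $k=c$. So $j(n)\geq c$, and Lemma~\ref{lem:polygon} gives $j(0)\geq c+n=N-1$.

Suppose that $\Delta$ is even or $H^1(X;\bF_2)\neq0$. The same two lemmas give $b_k(n-1)\geq-3k$ for all $k$, and $\mu(n-1)\leq b_{c+1}(n-1)\leq-3c-2$. The index $i$ provided by Lemma~\ref{lem:polygon} for $s=n-1$ satisfies
\[
 -3i\leq b_i(n-1)\leq-3c-1,
\]
so $i\geq c+1$. Thus $j(n-1)\geq c+2$, and $j(0)\geq c+2+(n-1)=N$.

Finally, $H^1(X;\bF_2)\neq0$ when $q>0$. A curve with $q=0$ is $\bP^1$, for which $\Delta=0$.
\end{proof}

\section{Application: a stable splitting for pointed maps}\label{sec:splitting}

We return to the general setting of Section~\ref{sec:general}. Let $\eta_k(V)$ be the total space of the vector bundle $\Herm(P)\oplus\Hom(P,V)$ over $O_k$. Then $\eta_k(V)^+$ is the Thom space of that bundle over $B\times\Gr_k(E)$, relative to the locus where $h_b|_P$ is singular.

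\begin{theorem}\label{thm:splitting}
Let $r=\max_b\rk h_b$. There is an equivalence
\[
 \Sigma^\infty_+\Phi_B(E\oplus V)\simeq\bigoplus_{k=0}^r\Sigma^\infty\eta_k(V)^+
\]
of unitary functors, in which the $k$th summand is homogeneous of degree $k$.
\end{theorem}
\begin{proof}
Regard $\sigma_b=h_b^{1/2}$ as a map $E\to E\oplus V$, and filter $\Phi_B(E\oplus V)$ by the closed subfunctors
\[
 \Phi^k(V)=\{(b,A)\mid\rk(A-\sigma_b)\leq k\}.
\]
As $A$ and $\sigma_b$ both vanish on $\ker h_b$, the filtration ends at $\Phi^r$. We claim that $\Phi^k(V)-\Phi^{k-1}(V)\cong\eta_k(V)$ over $B$, naturally in $V$.

Let $(b,A)$ lie in this stratum, let $Q=\im(A-\sigma_b)$, and let $\pi$ be the orthogonal projection onto $Q$. The maps $A$ and $\sigma_b$ have the same component in $Q^\perp$, and $A^*A=\sigma_b^*\sigma_b$. Hence
\[
 (\pi A)^*(\pi A)=(\pi\sigma_b)^*(\pi\sigma_b).
\]
In particular $\pi A$ and $\pi\sigma_b$ have the same kernel. Their difference maps onto $Q$, so both of them do. There is therefore a unique $u\in U(Q)$ with $\pi A=u\pi\sigma_b$. We have $A-\sigma_b=(u-1)\pi\sigma_b$, so $u-1$ is invertible. Conversely, take any $k$-dimensional $Q\subset E\oplus V$ such that $\pi\sigma_b$ maps onto $Q$, and any $u\in U(Q)$ with $u-1$ invertible. The same formula then defines a point of the stratum. Both constructions are continuous.

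Taking adjoints, $\pi\sigma_b$ maps onto $Q$ exactly when $Q$ is the graph of a linear map $P\to V$, for some $P\subset E$ with $h_b|_P>0$. The Cayley transform identifies the possible $u$ with $\Herm(Q)$. The unitary part of the graph isomorphism $P\to Q$ identifies this with $\Herm(P)$. This proves the claim.

Put $G_k=\Sigma^\infty_+\Phi^k$. Since $\Phi^k(V)\to B$ is proper, \eqref{eq:cofibre} gives
\[
 (G_k/G_{k-1})(V)\simeq\Sigma^\infty\eta_k(V)^+\simeq\big(\bS^{\ad_k}\otimes\widetilde O_k^+\otimes\bS^{kV}\big)_{hU(k)},
\]
which is homogeneous of degree $k$. We conclude as in \cite{Aro01}. The functor $G_{k-1}$ is $(k-1)$-polynomial, and $T_{k-1}$ kills $G_k/G_{k-1}$. So the composite $G_{k-1}\to G_k\to T_{k-1}G_k$ is an equivalence, and every step of the filtration splits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:splitting}]
We use the notation of Section~\ref{sec:hol}, with $x_0$ the basepoint. Let $\cH'\subset\cH$ consist of the sections vanishing at $x_0$. A map $X\to\bP(\bC\oplus V)$ of degree $\alpha$ sending $x_0$ to $[1:0]$ is given by a unique triple $(y,s_0,s)$, where $s_0\in\cH_y$ satisfies $s_0(x_0)=1$, where $s\in\cH'_y\otimes V$, and where $s_0$ and $s$ have no common zero.

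Over the set $Y_0$ of those $y$ for which some section is non-zero at $x_0$, the fibres of $\cH'$ have dimension at most $N-1$. By Lemma~\ref{lem:embedding} we may embed $\cH'|_{Y_0}$ in $Y_0\times E^\vee$ with $\dim E=N+q-1$. Let $B$ be the space of triples $(y,s_0,h)$, with $y$ and $s_0$ as above and $h\in\Herm_{\geq0}(E)$, such that the annihilator of $\ker h$ lies in $\cH'_y$ and generates $\cL_y$ together with $s_0$. As in the proof of Theorem~\ref{main:tower}, $B$ is locally compact and semialgebraic, and
\[
 \Hol^*_\alpha(X,\bP(\bC\oplus V))\cong\Phi_B(V).
\]
All the forms in $B$ have rank at most $N-1$, and $\bC\oplus E\cong\bC^{N+q}$. Theorem~\ref{thm:splitting} gives the result.
\end{proof}

Theorem~\ref{thm:splitting} also applies to the functor $\Gamma$, for which $\dim E=N+q$. Together with \eqref{eq:layers}, it computes the homology of spaces of non-vanishing sections in all degrees.

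\begin{corollary}
Under hypothesis \eqref{hyp}, for all $m\geq N+q$ and all $i$,
\[
 H_i(\Gamma(\bC^m);\bZ)\cong\bigoplus_{k=0}^NH_c^{2q+2km-i}(M_k;\bZ).
\]
\end{corollary}

\section{Case study}\label{sec:case}

\subsection{The stable derivatives}
Assume \eqref{hyp}. Let $\widetilde I_k\to I_k$ be the pullback of the frame bundle along \eqref{eq:Ik}, and put $\Theta_k^{\conf}=\bS^{2q+\ad_k}\otimes\bD(\widetilde I_k)_\infty$. Theorem~\ref{thm:moments} and the proper map \eqref{eq:Ik} give a map
\[
 \Theta_k\widetilde F\lra\Theta_k^{\conf}.
\]
If $k\leq d(\alpha)$, a subspace of dimension $k$ contains the images of at most $k$ points of $X$. Then \eqref{eq:Ik} is a homeomorphism, and our map is an equivalence.

If $k\leq d(\alpha)+1$, any $k$ distinct points are independent. The tangent bundle of $\widetilde I_k$ is the sum of $\bR^{2q}$, $\ad_k$ and $k$ copies of $TX\oplus\bR$. For $q=0$, Atiyah duality thus gives
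\[
 \Theta_k^{\conf}\simeq\operatorname{Ind}_{U(1)\wr\Sigma_k}^{U(k)}\Sigma^{-k}\,\mathrm{Conf}_k(X,S(\cL))^{-kTX},
\]
where the labels lie in the circle bundle of $\cL$. After shifting by $\bC^{n+1}$ and taking orbits for $U(1)$, this is the formula of \cite[Theorem~A]{Aum25}.

\subsection{The first unstable derivative for \texorpdfstring{$\bP^n$}{Pn}}
Let $X=\bP^n$ and $\cL=\cO(d)$ with $n,d\geq1$, and put $k=d+1=d(\alpha)+1$. For a line $\ell\subset\bP^n$, write $P_\ell=H^0(\ell,\cO(d))^\vee\subset E$, a subspace of dimension $k$. Let $\cN$ be the space of triples consisting of a line $\ell$, a unitary frame of $P_\ell$, and a non-negative measure on $\ell$ with at most $k$ atoms. Let $\bZ^\pm$ be the sign representation of the braid group $\mathrm{Br}_k$. The case $n=d=1$ of the following result agrees with the computation in \cite[Section~6.1]{Aum25}.

\begin{proposition}
There is a fibre sequence of spectra with $U(k)$-action
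\[
 \bS^{\ad_k-1}\otimes\bD\cN_\infty\lra\Theta_k\widetilde F\lra\Theta_k^{\conf}.
\]
If $W$ is the homogeneous functor associated with the fibre, there is a spectral sequence
\[
 H_a\big(\Gr_2(\bC^{n+1});H_b(\mathrm{Br}_k;\bZ^\pm)\big)\Longrightarrow H_{a+b+\nu}(W(\bC^s);\bZ),\qquad\nu=(2s-3)k-4n+3.
\]
In particular the homology of $W(\bC^s)$ is finite, and its lowest non-zero group is $\bZ/2$ in degree $\nu$.
\end{proposition}
\begin{proof}
Any $d+2$ points of $\bP^n$ which are not collinear impose independent conditions on forms of degree $d$. Indeed, given one of them, some two of the others lie in a hyperplane avoiding it, and $d-1$ more such hyperplanes cover the rest. Hence a subspace of dimension $k$ spanned by points of $X$ either contains exactly $k$ of them, or equals $P_\ell$ for a unique line $\ell$.

Let $\cC$ be defined like $\cN$, with an element of $\Cone(\ell)\subset\Herm(P_\ell)$ in place of the measure. Let $\cN'\subset\cN$ be the open locus of measures with exactly $k$ atoms, and $\cC'\subset\cC$ the open locus of rank $k$. They are closed subsets of $\widetilde I_k$ and $\widetilde M_k$ respectively. Taking moments gives homeomorphisms
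\[
 \widetilde I_k-\cN'\cong\widetilde M_k-\cC',\qquad\cN-\cN'\cong\cC-\cC'.
\]
By \eqref{eq:cofibre}, the proper maps $\widetilde I_k\to\widetilde M_k$, $\cN'\to\cC'$ and $\cN\to\cC$ therefore have the same stable cofibre after one-point compactification. As $\cC_\infty$ is stably trivial by Lemma~\ref{lem:receding}, this cofibre is $\Sigma\cN_\infty$. Dualising gives the fibre sequence.

The same argument modulo $U(k)$ gives, as in \eqref{eq:layers},
\[
 H_i(W(\bC^s))\cong H_c^{2ks-i-1}(\cN/U(k)).
\]
The space $\cN/U(k)$ is a bundle over the simply connected manifold $\Gr_2(\bC^{n+1})$, of real dimension $4(n-1)$. Its fibre is the space of measures on $\bP^1$ with at most $k$ atoms. The closed subset of those with fewer than $k$ atoms in $\bC$ has contractible one-point compactification, by adding mass at $\infty$. Its complement is the manifold of configurations of $k$ points in $\bC$ with positive masses. This is a $K(\mathrm{Br}_k,1)$ of dimension $3k$ with orientation character $\bZ^\pm$. So the fibre has $H_c^j\cong H_{3k-j}(\mathrm{Br}_k;\bZ^\pm)$. The Leray spectral sequence and Poincar\'e duality on the base give the stated spectral sequence. For $k\geq2$ the groups $H_b(\mathrm{Br}_k;\bZ^\pm)$ are finite \cite[Part~III]{CLM76}, and $H_0(\mathrm{Br}_k;\bZ^\pm)=\bZ/2$.
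\end{proof}

\end{document}
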